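\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nev}{\mathcal{N}^{\mathrm{ev}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Psym}{P^{\mathrm{Sym}}_{\infty,p}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
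\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Sandpile groups of random bipartite graphs]{Sandpile groups of random bipartite graphs at every prime and every ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_p$ be the Sylow $p$-subgroup of the sandpile group of an Erd\H{o}s--R\'enyi bipartite graph with parts of sizes $n$ and $\ceil{\alpha n}$. Singhal found its limiting distribution when $p$ is odd and $\alpha>1/p$. We prove the conjecture of Fulman, Kaplan, Singhal and Warnaar for $p=2$, and we describe $S_p$ for every $0<\alpha\le1$. If $p^{-k-1}<\alpha<p^{-k}$ with $k\ge1$, then with high probability the degrees determine $S_p/p^kS_p$, while $p^kS_p$ is asymptotically distributed as the cokernel of a large random symmetric matrix, even for $p=2$. At $\alpha=p^{-k}$ the two neighbouring behaviours each have probability $1/2$.

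Our general theorem treats finitely many primes jointly, includes the canonical pairing, allows edge weights with different distributions, and holds down to the connectivity threshold. The proof conditions on the residues of the degrees and expresses the moments as quadratic Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite loopless graph. Its Laplacian $L$ is the diagonal matrix of degrees minus the adjacency matrix. Deleting the row and column of one vertex gives a matrix $L_0$, and the \emph{sandpile group} is $S_\Gamma=\Coker(L_0)$. This group is finite exactly when $\Gamma$ is connected. It then carries the perfect symmetric pairing $\pair{x,y}=x^TL_0^{-1}y\in\Q/\Z$. Up to isomorphism, neither the group nor the pairing depends on the deleted vertex.

A \emph{paired group} is a finite abelian group with a perfect symmetric bilinear pairing into $\Q/\Z$. Isomorphisms and automorphisms of paired groups are required to preserve the pairing. For a paired $p$-group $A$ put
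\[
\mu_p(A)=\frac{c_p}{\abs{A}\,\abs{\Aut(A)}},\qquad c_p=\prod_{j\ge0}(1-p^{-1-2j}).
\]
Clancy, Kaplan, Leake, Payne and Wood \cite{CKLPW} showed that $\mu_p$ is the limiting law of the cokernel of a Haar-random symmetric matrix over $\Z_p$. Forgetting the pairing turns $\mu_p$ into a probability measure $\Psym$ on finite abelian $p$-groups. Wood \cite{Wood} proved that $\Psym$ is also the limiting law of the Sylow $p$-subgroup of the sandpile group of a dense Erd\H{o}s--R\'enyi graph.

We study bipartite graphs. Let $G_\alpha(n,u)$ have parts $V_1,V_2$ of sizes $n_1=n$ and $n_2=\ceil{\alpha n}$, and join each pair in $V_1\times V_2$ independently with probability $u$. Write $S_p$ for the Sylow $p$-subgroup of its sandpile group. The following conjecture was posed by Fulman, Kaplan, Singhal and Warnaar \cite{FKSW}; for odd $p$ it goes back to Bhargava, DePascale and Koenig \cite{BDK}.

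\begin{conjecture}\label{conj}
Fix a prime $p$, $0<u<1$ and $\frac1p<\alpha\le1$. For every finite abelian $p$-group $G$,
\[
\lim_{n\to\infty}\PPP[S_p\cong G]=
\begin{cases}
\Psym(G)&\text{if $p$ is odd},\\
\frac12\abs{G/2G}\,P^{\mathrm{Sym}}_{\infty,2}(G)&\text{if }p=2.
\end{cases}
\]
\end{conjecture}

Singhal \cite{Singhal} proved this for odd $p$. For $p=2$ he obtained the distribution of the rank, and left the distribution of the group open. Our first result completes the proof.

\begin{theorem}\label{thm:conj}
Conjecture~\ref{conj} holds for every prime, including $p=2$.
\end{theorem}

Our second result removes the restriction on $\alpha$. For $k\ge0$ define
\[
\nu_{p,k}(A)=
\begin{cases}
\frac12\abs{A/2A}\,\mu_2(A)&\text{if }(p,k)=(2,0),\\
\mu_p(A)&\text{otherwise},
\end{cases}
\]
and use the same symbol for the induced measure on groups without pairing. Put $\rk_{p,j}(G)=\dim_{\F_p}p^{j-1}G/p^jG$. The numbers $\rk_{p,1}(G),\dots,\rk_{p,k}(G)$ determine $G/p^kG$, and together with $p^kG$ they determine a finite $p$-group $G$. Let $d_1,\dots,d_{n_1}$ be the degrees of the vertices of $V_1$, and set
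\begin{equation}\label{eq:Delta}
Z_{p,j}=\abs{\{i: p^j\mid d_i\}},\qquad \Delta_{p,j}=Z_{p,j}-n_2+1.
\end{equation}

\begin{theorem}\label{thm:alpha}
Fix a prime $p$, $0<u<1$ and $0<\alpha\le1$. Let $k\ge0$ satisfy $p^{-k-1}<\alpha\le p^{-k}$, and let $G$ be a finite abelian $p$-group.
\begin{enumerate}
\item With probability tending to $1$, we have $\rk_{p,j}(S_p)=\Delta_{p,j}$ for every $j\ge1$ with $\Delta_{p,j}>0$.
\item If $k=0$ or $\alpha<p^{-k}$, then $\PPP[p^kS_p\cong G]\to\nu_{p,k}(G)$.
\item If $k\ge1$ and $\alpha=p^{-k}$, then
\begin{align*}
\PPP[\Delta_{p,k}\le0,\ p^{k-1}S_p\cong G]&\to\tfrac12\nu_{p,k-1}(G),\\
\PPP[\Delta_{p,k}>0,\ p^{k}S_p\cong G]&\to\tfrac12\nu_{p,k}(G).
\end{align*}
In particular, $\PPP[S_p\cong G]\to\frac12\nu_{p,0}(G)$ at $\alpha=1/p$.
\end{enumerate}
\end{theorem}

Thus there is a transition at every power of $1/p$, and the exceptional law at $p=2$ occurs only for $\alpha\ge1/2$.

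\subsection{Random matrix model}

Fix a finite nonempty set $\PP$ of primes and a constant $\alpha_0>0$, and put $R=\prod_{p\in\PP}\Z_p$. Let $n_1=n$ and $\alpha_0n\le n_2\le n$. A random element of $R$ is \emph{$\epsilon$-balanced} if, for every $p\in\PP$, it lies in each residue class modulo $p$ with probability at most $1-\epsilon$. Give the pairs in $V_1\times V_2$ independent $\epsilon$-balanced weights $a_{ij}\in R$, where $\epsilon=\epsilon(n)$ satisfies
\begin{equation}\label{eq:sparse}
\epsilon n_2-\log n\longrightarrow\infty.
\end{equation}
The law of $a_{ij}$ may depend on $i$, $j$ and $n$, and its components at different primes may be dependent. In particular, integer weights are allowed.

Let $L$ be the weighted Laplacian, with degrees $d_i=\sum_ja_{ij}$ on $V_1$. Form $L_0$ by deleting a vertex of $V_2$, and write $S=\Coker(L_0)=\bigoplus_{p\in\PP}S_p$. When $S_p$ is finite, $p^kS_p$ is a paired group under $(p^kx,p^ky)\mapsto p^k\pair{x,y}$.

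Fix an integer $J\ge1$ with $2^{-J}<\alpha_0$, let $N=\prod_{p\in\PP}p^J$, and let $\bd=(d_i\bmod N)_{i\le n_1}$. Define $\Delta_{p,j}$ by \eqref{eq:Delta}; it is nonincreasing in $j$, and $\Delta_{p,0}>0$. Let $k_p$ be the largest $j\in\{0,\dots,J\}$ with $\Delta_{p,j}>0$. For a paired $p$-group $A$, put $\mu_p^{\bd}(A)=\mu_p(A)$, except that when $p=2$ and $k_2=0$ we put
\[
\mu_2^{\bd}(A)=
\begin{cases}
\abs{A/2A}\,\mu_2(A)&\text{if }\rk_{2,1}(A)\equiv\Delta_{2,1}\pmod2,\\
0&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
In this model, fix a paired $p$-group $A_p$ for each $p\in\PP$.
\begin{enumerate}
\item With probability tending to $1$, for all $p\in\PP$ we have $k_p<J$ and $\rk_{p,j}(S_p)=\Delta_{p,j}$ for $1\le j\le k_p$.
\item In probability,
\[
\PPP\big[p^{k_p}S_p\cong A_p\text{ for all }p\in\PP\ \big|\ \bd\big]-\prod_{p\in\PP}\mu_p^{\bd}(A_p)\longrightarrow0 .
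\]
\item For fixed integers $j_p\ge0$,
\[
\PPP\big[k_p=j_p,\ p^{j_p}S_p\cong A_p\text{ for all }p\big]
=\PPP[k_p=j_p\text{ for all }p]\prod_{p\in\PP}\nu_{p,j_p}(A_p)+o(1).
\]
\end{enumerate}
\end{theorem}

Each $\mu_p^{\bd}$ has total mass one \cite{CKLPW,FKSW}, so $S$ is finite with probability tending to $1$. This shows that \eqref{eq:sparse} cannot be weakened. Indeed, Bernoulli weights with mean $u\le1/2$ are $u$-balanced. If $un_2-\log n$ is bounded above along a subsequence, then along it $V_1$ contains an isolated vertex with probability bounded away from zero, and in that event $S$ is infinite.

\begin{proof}[Proof of Theorems~\ref{thm:conj} and \ref{thm:alpha} assuming Theorem~\ref{thm:main}]
Take $\PP=\{p\}$ and Bernoulli weights. For fixed $j$, the variable $Z_{p,j}$ is binomial with success probability $p^{-j}+O(e^{-cn})$ for some $c>0$. So $\PPP[k_p=k]\to1$ in case (2) of Theorem~\ref{thm:alpha}. In case (3), the central limit theorem shows that $k_p$ takes each of the values $k-1$ and $k$ with limiting probability $1/2$. Now apply Theorem~\ref{thm:main} and sum over the pairings on $G$. The last assertion of (3) follows because $\Delta_{p,1}$ leaves every bounded set in probability. Theorem~\ref{thm:conj} is the case $k=0$.
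\end{proof}

\subsection{Previous results}

The closest work is \cite{Singhal}. It treats one prime at a time, for $\alpha>1/p$ and identically distributed weights with fixed $\epsilon$, and it does not consider the pairing. Its moments are computed after discarding the graphs with too many degrees divisible by $p$, and our conditioning on $\bd$ refines that idea. Earlier, Koplewitz \cite{Koplewitz} found the threshold $1/p$. For $\alpha<1$ he determined the $p$-rank up to a tight error, in terms of the number of degrees divisible by $p$. To our knowledge, the distribution of the group was not known for any $\alpha\le1/p$.

M\'esz\'aros \cite{Meszaros} met the measure $\abs{G/2G}P^{\mathrm{Sym}}_{\infty,2}(G)$ on groups of odd rank in his work on random regular graphs of even degree. There the fixed parity of the rank compensates for moments that are too large to determine a law. We use parity in the same way; see also \cite{WoodICM,LeeYu}. It was suggested in \cite{Singhal} that the moments and the \emph{probability} of odd rank might already determine the law in Conjecture~\ref{conj}. Section~\ref{sec:counter} shows that they do not.

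Hodges \cite{Hodges} extended Wood's theorem to include the pairing, and Shen \cite{Shen} obtained error bounds for symmetric matrices. Jung, Lee and Yu \cite{JLY} proved universality for the classical matrix models at $\epsilon=c\log n/n$ with $c>1$, with an application to sparse Erd\H{o}s--R\'enyi graphs.

Nguyen and Wood \cite{NW} handled all primes simultaneously for Erd\H{o}s--R\'enyi graphs. We do not prove such a global result. For example, Theorem~\ref{thm:main} bounds the upper limit of the probability that the sandpile group of $G_\alpha(n,u)$ is cyclic by $\frac34\prod_{j\ge1}\zeta(2j+1)^{-1}\approx0.595$ when $\alpha>1/2$, and by half of this when $\alpha=1/2$. These values agree with the numerical estimates $0.60$ and $0.29$ in \cite{Koplewitz}, but we have no matching lower bound.

\section{Strategy}

We follow Wood's method of moments \cite{Wood}, with three changes. We condition on $\bd$, which fixes the parity of the $2$-rank. We divide out the part of the group that the degrees force. Finally, we write each moment as a Gauss sum that factors over the vertices of $V_1$.

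Decreasing $\epsilon$ only weakens the hypothesis, so we assume from now on that
\begin{equation}\label{eq:omega}
\epsilon n_2=\log n+\omega,\qquad \omega\to\infty,\qquad \omega\le\log n.
\end{equation}
Thus $\epsilon\asymp(\log n)/n$. We always take $n$ large. Positive constants $c$ and implied constants may depend on $\PP$, $\alpha_0$, $J$ and the moment being computed, but not on $n$, $\bd$ or the laws of the weights. A \emph{$\PP$-integer} is a positive integer with all prime factors in $\PP$. We write $H[m]$ for the $m$-torsion of $H$, and put $\T=\bigoplus_{p\in\PP}\Q_p/\Z_p\subset\Q/\Z$ and $\ee(t)=\exp(2\pi it)$.

\subsection{Good degree vectors}

Call $\bd$ \emph{good} if, for all $p\in\PP$, we have $\Delta_{p,J}<0$ and $\abs{\Delta_{p,j}}\ge n^{1/4}$ for $1\le j\le J$. By Lemma~\ref{lem:degrees}, $\bd$ is good with probability tending to $1$. For good $\bd$ put
\[
\kappa=\prod_{p\in\PP}p^{k_p},\qquad D=\prod_{p\in\PP}\prod_{j=1}^{k_p}p^{\Delta_{p,j}},
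\]
and let $\E_{\bd}$ and $\PPP_{\bd}$ denote conditioning on $\bd$. The rows of $(a_{ij})$ remain independent under this conditioning. The next proposition, proved in Section~\ref{sec:parity}, holds for every choice of weights.

\begin{proposition}\label{prop:forced}
We have $\rk_{p,j}(S)\ge\Delta_{p,j}$ for all $p\in\PP$ and $j\ge1$. If $2\in\PP$, then $\rk_{2,1}(S)\equiv\Delta_{2,1}\pmod2$.
\end{proposition}

\subsection{Twisted Hom-moments}

For a symmetric $h\times h$ matrix $C$ over $R$, let
\[
K(C)=\{x\in\T^h: Cx=0\},\qquad \pair{x,y}=\tilde x^{T}C\tilde y\in\T,
\]
where $\tilde x,\tilde y$ are any lifts to $\prod_p\Q_p^h$. The group $K(C)$ is the Pontryagin dual of $\Coker(C)$. If it is finite, then $x\mapsto C\tilde x$ identifies it with $\Coker(C)$ as a paired group. We give $\kappa K(C)$ the form $(\kappa x,\kappa y)\mapsto\kappa\pair{x,y}$, and we abbreviate $K=K(L_0)$.

A \emph{datum} $\tau$ of length $r$ consists of $\PP$-integers $m_1,\dots,m_r$ and integers $t_{ll'}$ for $1\le l\le l'\le r$. For a group $H$ with a symmetric $\T$-valued form and with each $H[m_l]$ finite, define
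\[
\Psi_\tau(H)=\sum_{x_1\in H[m_1],\dots,x_r\in H[m_r]}\ee\Big(\sum_{l\le l'}t_{ll'}\pair{x_l,x_{l'}}\Big).
\]
If all $t_{ll'}$ vanish, this is $\abs{\Hom(\bigoplus_l\Z/m_l\Z,H)}$. These functions are closed under complex conjugation and under products, and lengths add in a product.

The limiting moments count lattices. Give $\Lambda=\Z^{r}\times\Z^r$ the rational quadratic form
\[
q(x,y)=\sum_l\frac{x_ly_l}{m_l}+\sum_{l\le l'}\frac{t_{ll'}y_ly_{l'}}{m_lm_{l'}},
\]
and let $b(z,z')=q(z+z')-q(z)-q(z')$. Write $M^\#$ for the dual of a lattice $M$ under $b$. The elements of $\Lambda^\#$ are the $(x,y)$ such that, for all $l$,
\[
y_l/m_l\in\Z,\qquad x_l+\sum_{l'\ge l}t_{ll'}y_{l'}/m_{l'}+\sum_{l'\le l}t_{l'l}y_{l'}/m_{l'}\in m_l\Z.
\]
Hence $\Lambda^\#\subseteq\Lambda$ has index $\prod_lm_l^2$, and $q(\Lambda^\#)\subseteq\Z$. Let $\NN(\tau)$ be the number of lattices $M\subseteq\Lambda$ with $M=M^\#$; they all contain $\Lambda^\#$. Let $\Nev(\tau)$ count those that are \emph{even}, meaning $q(M)\subseteq\Z$. If $2\notin\PP$, then $q$ has odd denominators on $\Lambda$, so $\NN=\Nev$.

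\begin{proposition}\label{prop:moments}
Consider a sequence of good vectors $\bd$, with $n\to\infty$, along which every $k_p$ is constant. For each datum $\tau$ of length $r$,
\[
\E_{\bd}\Big[\Big(\frac{\abs{K[\kappa]}}{D}\Big)^r\Psi_\tau(\kappa K)\Big]\longrightarrow
\begin{cases}
\NN(\tau)&\text{if $\kappa$ is odd},\\
\Nev(\tau)&\text{if $\kappa$ is even}.
\end{cases}
\]
\end{proposition}

\begin{proposition}\label{prop:inversion}
Let $H_n$ be random torsion $R$-modules with symmetric $\T$-valued forms and with $H_n[p]$ finite for $p\in\PP$. Let $A=\bigoplus_{p\in\PP}A_p$ be a paired group.
\begin{enumerate}
\item If $\E[\Psi_\tau(H_n)]\to\Nev(\tau)$ for all $\tau$, then $\PPP[H_n\cong A]\to\prod_p\mu_p(A_p)$.
\item Suppose that $2\in\PP$ and that $\dim H_n[2]\equiv\dim A[2]\pmod2$ always. If $\E[\Psi_\tau(H_n)]\to\NN(\tau)$ for all $\tau$, then $\PPP[H_n\cong A]\to\abs{A/2A}\prod_p\mu_p(A_p)$.
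\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:forced}, \ref{prop:moments} and \ref{prop:inversion}]
We prove (1) and (2) conditionally on $\bd$, uniformly over good $\bd$. By passing to subsequences, it suffices to treat a sequence of good vectors along which the $k_p$ are constant, as is the parity of $\Delta_{2,1}$ if $2\in\PP$.

Put $\Theta=\abs{K[\kappa]}/D=\abs{S/\kappa S}/D$. By Proposition~\ref{prop:forced}, $\Theta$ is a positive integer, and it equals $1$ exactly when the equalities in (1) hold. The datum with $r=m_1=1$ and $t_{11}=0$ has $\Psi_\tau=1$ and $\NN(\tau)=\Nev(\tau)=1$. Hence $\E_{\bd}[\Theta]\to1$, which proves (1).

For any $\tau$, the Cauchy--Schwarz inequality gives
\[
\big|\E_{\bd}[(\Theta^r-1)\Psi_\tau(\kappa K)]\big|^2\le\E_{\bd}\big[\Theta^{2r}\abs{\Psi_\tau(\kappa K)}^2\big]\,\PPP_{\bd}[\Theta\ne1].
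\]
The first factor on the right is bounded, by Proposition~\ref{prop:moments} for a datum of length $2r$. So $\E_{\bd}[\Psi_\tau(\kappa K)]$ has the limit given in that proposition. If $2\notin\PP$ or $k_2\ge1$, apply Proposition~\ref{prop:inversion}(1) to $\kappa K$. Otherwise $\dim(\kappa K)[2]\equiv\Delta_{2,1}\pmod 2$ by Proposition~\ref{prop:forced}. Groups of the other parity then have probability zero, and Proposition~\ref{prop:inversion}(2) applies to the rest. The pairing on the $p$-part of $\kappa K$ differs from that on $p^{k_p}S_p$ by the fixed unit $\kappa/p^{k_p}$, and $\mu_p^{\bd}$ is invariant under such a rescaling. This proves (2).

Part (3) follows by averaging (2), once we know that for $2\in\PP$ the parity of $\Delta_{2,1}$ is asymptotically uniform and independent of $(k_p)_p$. When $\bd$ is good, the $k_p$ are unchanged if we omit the first vertex from the counts $Z_{p,j}$. The degree $d_1$ is independent of the other $d_i$, and it is asymptotically uniform modulo $2$ by Lemma~\ref{lem:degrees}. Changing its parity changes the parity of $\Delta_{2,1}$, so (3) follows.
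\end{proof}

\subsection{Decomposing the expectation}

Fix $\tau$ and $\kappa$, and define
\[
\Omega=\Lambda/\kappa\Lambda^\#,\qquad Q=q/\kappa\bmod\Z,\qquad B=b/\kappa\bmod\Z.
\]
Then $Q$ is a well-defined $\T$-valued quadratic form on $\Omega$, its bilinear form $B$ is nondegenerate, and $\abs{\Omega}=\prod_l(\kappa m_l)^2$. For a symmetric $h\times h$ matrix $C$ over $R$ and $z\in\Omega^h$, put
\[
Q_C(z)=\sum_iC_{ii}Q(z_i)+\sum_{i<j}C_{ij}B(z_i,z_j).
\]
Gauss sums of such tensor products are familiar as invariants of linking forms \cite{Deloup}. We need the following identity.

\begin{lemma}\label{lem:identity}
We have $\displaystyle\abs{K(C)[\kappa]}^r\,\Psi_\tau(\kappa K(C))=\abs{\Omega}^{-h/2}\sum_{z\in\Omega^h}\ee(Q_C(z))$.
\end{lemma}

\begin{proof}
Represent $z$ by vectors $x_l,y_l\in\Z^h$ for $1\le l\le r$. Then
\[
Q_C(z)=\sum_l\frac{x_l^TCy_l}{\kappa m_l}+\sum_{l\le l'}t_{ll'}\frac{y_l^TCy_{l'}}{\kappa m_lm_{l'}}.
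\]
To average over $\Omega^h$, we may average all coordinates modulo a sufficiently divisible $\PP$-integer. Averaging over the $x_l$ imposes the condition that every $\xi_l=y_l/(\kappa m_l)\in\T^h$ lies in $K(C)$. The second sum is then $\sum t_{ll'}\kappa\pair{\xi_l,\xi_{l'}}$. The tuple $(\xi_l)$ is uniform on a set of size $\abs{\Omega}^{h/2}$. Finally, multiplication by $\kappa$ maps $K(C)[\kappa m_l]$ onto $(\kappa K(C))[m_l]$ with kernel $K(C)[\kappa]$.
\end{proof}

Choose a $\PP$-integer $N'$, divisible by $N$, with $N'\Omega=0$ and $N'Q=0$. It is enough to prove Proposition~\ref{prop:moments} after conditioning further on the degrees modulo $N'$, uniformly in their values. Through Section~\ref{sec:moments}, $\E_{\bd}$ refers to this finer conditioning, and $d_i$ is an integer representative.

For $(v,w)\in\Omega^{n_1}\times\Omega^{n_2}$ we have $Q_L(v,w)=\sum_{i,j}a_{ij}Q(w_j-v_i)$. This is unchanged when all coordinates are translated by one element of $\Omega$, and $Q_{L_0}$ is obtained by setting one coordinate to zero. Lemma~\ref{lem:identity} and independence of the rows therefore give
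\begin{equation}\label{eq:decomp}
\E_{\bd}\big[\abs{K[\kappa]}^r\Psi_\tau(\kappa K)\big]=\abs{\Omega}^{-(n_2+1)/2}\sum_{w\in\Omega^{n_2}}\prod_{i=1}^{n_1}\phi_i(w),
\end{equation}
where
\begin{equation}\label{eq:phi}
\phi_i(w)=\abs{\Omega}^{-1/2}\sum_{v\in\Omega}\E_{\bd}\Big[\ee\Big(\sum_ja_{ij}Q(w_j-v)\Big)\Big].
\end{equation}

\section{Special subgroups}\label{sec:special}

In this section we assign a weight to each subgroup of $\Omega$, and find the subgroups that give the main term of \eqref{eq:decomp}. Let $T$ be a subgroup and let $U=T^\perp$ be its orthogonal complement under $B$. Then $\abs{T}\abs{U}=\abs{\Omega}$ and $U^\perp=T$. For $d\in\Z$ put
\[
U_d=\{y\in U: dy\in T\}=(T+dU)^\perp,\qquad\beta_T(d)=(\abs{U_d}/\abs{T})^{1/2}\ge\abs{\Omega}^{-1/2}.
\]
Given a coset $Y$ of $U$ and $z\in\Omega$, define
\begin{equation}\label{eq:gauss}
g_d(z)=\abs{\Omega}^{-1/2}\sum_{v\in Y}\ee\big(dQ(v)-B(z,v)\big).
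\end{equation}

\begin{lemma}\label{lem:gauss}
The function $g_d$ is supported on one coset of $T+dU$, where it has absolute value $\beta_T(d)$.
\end{lemma}

\begin{proof}
Fix $v_0\in Y$. Expanding the square and summing over $v$ gives
\begin{align*}
\abs{g_d(z)}^2&=\frac1{\abs{\Omega}}\sum_{y\in U}\sum_{v\in Y}\ee\big(dQ(y)+B(dv-z,y)\big)\\
&=\frac1{\abs{T}}\sum_{y\in U_d}\ee\big(dQ(y)+B(dv_0-z,y)\big).
\end{align*}
Since $dB$ vanishes on $U_d\times U_d$, the last summand is a character of $U_d$. It is trivial for $z$ in exactly one coset of $U_d^\perp=T+dU$.
\end{proof}

Define the \emph{weight} of $T$ by
\begin{equation}\label{eq:weight}
W(T)=\Big(\frac{\abs{T}}{\abs{U}}\Big)^{(n_2-1)/2}\prod_i\beta_T(d_i)
=\frac{\abs{\Omega}}{\abs{T}}\cdot\abs{\Omega}^{-(n_2+1)/2}\abs{T}^{n_2}\prod_i\beta_T(d_i).
\end{equation}
Call $T$ \emph{isotropic} if $T\subseteq U$, and \emph{special} if moreover $U/T\cong(\Z/\kappa\Z)^{2r}$. Write $\bar U=U/(T\cap U)$, let $p^{h_p}$ be the exponent of its $p$-part, and put $Z(T)=\min_{p\in\PP}Z_{p,h_p}$. Here $Z_{p,0}=n_1$.

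\begin{lemma}\label{lem:weight}
Every subgroup $T$ satisfies
\[
W(T)\le D^r\,2^{-\frac12\max(0,\,n_2-1-Z(T))}.
\]
If $T$ is isotropic but not special, then $W(T)=o(D^r)$.
\end{lemma}

\begin{proof}
Put $\bar T=T/(T\cap U)$. Then $\beta_T(d)^2=\abs{\bar U[d]}/\abs{\bar T}$, and $\abs{\bar U[d]}$ is the product of $p^{\rk_{p,j}(\bar U)}$ over the pairs $(p,j)$ with $j\ge1$ and $p^j\mid d$. Therefore
\[
W(T)^2=\abs{\bar T}^{-(n_1-n_2+1)}\prod_{p\in\PP}\prod_{j\ge1}p^{\Delta_{p,j}\rk_{p,j}(\bar U)}.
\]
We have $0\le\rk_{p,j}(\bar U)\le2r$, because $\Omega$ has $2r$ generators. Also $\Delta_{p,j}\ge n^{1/4}$ for $1\le j\le k_p$, and $\Delta_{p,j}\le-n^{1/4}$ for $j>k_p$. So $W(T)\le D^r$, and $W(T)=o(D^r)$ unless $\bar U\cong(\Z/\kappa\Z)^{2r}$. If $Z(T)=Z_{p,h_p}<n_2-1$, then $h_p>k_p$, and the pair $(p,h_p)$ contributes a factor at most $2^{Z(T)-n_2+1}$ to $W(T)^2$.
\end{proof}

For a set $X\subseteq\Omega$ containing $0$, let
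\[
Y(X)=\{v\in\Omega: B(x,v)=Q(x)\text{ for all }x\in X\}.
\]
This is the set of $v$ for which $x\mapsto Q(x-v)$ is constant on $X$. It is empty or a coset of $X^\perp$. For a subgroup $T$, the set $Y(T)$ is nonempty exactly when $Q$ is additive on $T$, that is, when $T$ is isotropic.

\begin{proposition}\label{prop:special}
The special subgroups are the groups $T=\kappa M/\kappa\Lambda^\#$ with $M=M^\#\subseteq\Lambda$. For such a $T$, take $Y=Y(T)$ in \eqref{eq:gauss}.
\begin{enumerate}
\item If $\kappa$ is odd or $M$ is even, then $g_d(0)=\gcd(d,\kappa)^r$ for all $d$.
\item If $\kappa$ is even and $M$ is not even, then $g_d(0)=0$ whenever $d$ and $\kappa$ have the same $2$-adic valuation.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $U=M/\kappa\Lambda^\#$, so that $T=\kappa M^\#/\kappa\Lambda^\#$. As $M$ has rank $2r$, the subgroup $T$ is special exactly when $\kappa M^\#=\kappa M$. This proves the first assertion.

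Now let $M=M^\#$. The form $q$ vanishes on the primitive rank $r$ sublattice $M\cap(\Z^r\times0)$; let $e_1,\dots,e_r$ be a basis of it. By unimodularity there are $f_1,\dots,f_r\in M$ dual to the $e_l$. Together these $2r$ vectors have Gram determinant $\pm1$, so they form a basis of $M$. After adding combinations of the $e_l$ to the $f_l$, we may assume that
\[
q\Big(\sum_lx_le_l+y_lf_l\Big)=\sum_ly_l\Big(x_l+\frac{\eta_ly_l}{2}\Big),\qquad\eta_l\in\{0,1\}.
\]
The lattice $M$ is even exactly when all $\eta_l$ vanish.

The preimage of $Y$ in $\Lambda$ is defined by the congruences $b(z,v)\equiv\kappa q(z)\pmod\Z$ for $z\in M$. Taking $z\in\Lambda^\#$ shows that every rational solution $v$ lies in $\Lambda$. So the preimage is $M+\frac\chi2\sum_l\eta_le_l$, where $\chi\in\{0,1\}$ is the parity of $\kappa$. For $v\in Y$ and $x\in T$ we have $Q(v+x)=Q(v)+2Q(x)=Q(v)$. Since $\abs{\Omega}^{1/2}=\kappa^r\abs{T}$, it follows that
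\begin{align*}
g_d(0)&=\prod_{l=1}^r\frac1\kappa\sum_{x,y\bmod\kappa}\ee\Big(\frac{dy}{\kappa}\Big(x+\frac{\eta_l(y+\chi)}2\Big)\Big)\\
&=\prod_{l=1}^r\ \sum_{\substack{y\bmod\kappa\\ \kappa\mid dy}}(-1)^{\eta_l(y+\chi)dy/\kappa}.
\end{align*}
Each of the last sums has $\gcd(d,\kappa)$ terms. All terms equal $1$ if $\eta_l=0$. They also equal $1$ if $\kappa$ is odd, because then one of $y+1$ and $dy/\kappa$ is even. In case (2), choose $l$ with $\eta_l=1$. Its terms are $(-1)^y$, where $y$ runs over the multiples of the odd number $\kappa/\gcd(d,\kappa)$ modulo the even number $\kappa$. They sum to zero.
\end{proof}

\section{Computing moments}\label{sec:moments}

We now prove Proposition~\ref{prop:moments}. For $w\in\Omega^{n_2}$, let $X(w)$ be the nonempty set of values that occur in $w$ at least $n_2/\sqrt{\log n}$ times. Put
\[
\sigma=\{j:w_j\notin X(w)\},\qquad s=\abs{\sigma}\le s_1:=\abs{\Omega}n_2/\sqrt{\log n}.
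\]
This classification takes the place of the codes and depths of \cite{Wood,Singhal}. Let $\Sigma(X)$ be the contribution to \eqref{eq:decomp} of the $w$ with $X(w)=X$. Translating $w$ does not change $\phi_i(w)$, so translates of $X$ contribute equally. We may therefore assume that $0\in X$. Let $T$ be the subgroup generated by $X$, and put $U=T^\perp$ and $Y=Y(X)$. Define $g_d$ by \eqref{eq:gauss}, with $g_d=0$ if $Y$ is empty.

\subsection{Estimation for one row}

Put $z_i=\sum_{j\in\sigma}a_{ij}w_j$, and let
\begin{equation}\label{eq:E}
\EE(w)=\max_{i\le n_1}\ \max_{t\in\T[N']}\ \max_{v\notin Y}\ \prod_{j\notin\sigma}\big|\E\big[\ee\big(a_{ij}(t+Q(w_j-v))\big)\big]\big|,
\end{equation}
with $\EE(w)=0$ if $Y=\Omega$. The expectations in \eqref{eq:E} are unconditional.

\begin{lemma}\label{lem:row}
We have $\EE(w)\le\exp(-c\sqrt{\log n})$, and
\[
\phi_i(w)=\E_{\bd}\Big[\ee\Big(\sum_{j\in\sigma}a_{ij}Q(w_j)\Big)g_{d_i}(z_i)\Big]+O(\EE(w)).
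\]
\end{lemma}

\begin{proof}
If $v\notin Y$, then for each $t$ some $x\in X$ has $t+Q(x-v)\ne0$. This $x$ occurs at least $n_2/\sqrt{\log n}$ times. Lemma~\ref{lem:balanced}(2) and \eqref{eq:omega} give the first claim.

For $v\in Y$ we have
\[
\sum_ja_{ij}Q(w_j-v)=d_iQ(v)-B(z_i,v)+\sum_{j\in\sigma}a_{ij}Q(w_j).
\]
These $v$ give the stated main term of \eqref{eq:phi}. For $v\notin Y$, write the indicator of the conditioning event for row $i$ as the average of $\ee(t(\sum_ja_{ij}-d_i))$ over $t\in\T[N']$. This event has probability at least $1/(2N')$ by Lemma~\ref{lem:degrees}. Hence the corresponding expectation in \eqref{eq:phi} has absolute value at most $2N'\EE(w)$.
\end{proof}

\subsection{Error term, Type 1}

\begin{proposition}\label{prop:type1}
If $0\in X$ and $X$ is not an isotropic subgroup, then $\Sigma(X)=o(D^r)$.
\end{proposition}

\begin{proof}
Suppose first that $X\ne T$. Since $s_1=o(n)$, at most $e^{o(n)}(\abs{T}-1)^{n_2}$ vectors $w$ have $X(w)=X$. Lemmas~\ref{lem:gauss} and \ref{lem:row} give $\abs{\phi_i(w)}\le(1+o(1))\beta_T(d_i)$ uniformly. By \eqref{eq:weight} and Lemma~\ref{lem:weight},
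\[
\abs{\Sigma(X)}\le e^{o(n)}(1-1/\abs{T})^{n_2}W(T)=o(D^r).
\]
If $X=T$ is not isotropic, then $Y$ is empty, and $\phi_i(w)=o(1)$ uniformly. Hence $\abs{\Sigma(X)}\le\abs{\Omega}^{n_2}o(1)^{n}\to0$. This suffices because $D\ge1$.
\end{proof}

\subsection{Error term, Type 2}

Now let $X=T$ be isotropic. Call a vector $w$ with $X(w)=T$ \emph{regular} if $s=0$ and $\EE(w)\le e^{-\omega/2}/n$.

\begin{proposition}\label{prop:type2}
There are $(1-o(1))\abs{T}^{n_2}$ regular vectors. The other vectors contribute $o(D^r)$ to $\Sigma(T)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the saving from $\sigma$.}
Fix $w$ with $X(w)=T$. Choose $\sigma'\subseteq\sigma$ of size $\min(s,\lfloor1/(2\epsilon)\rfloor)$, and put $\theta=\epsilon\abs{\sigma'}\le1/2$. Let $s(i)$ be the number of $j\in\sigma'$ with $w_j\notin T+d_iU$.

For each $j\in\sigma'$ there is a prime $p$ such that the $p$-component of $w_j$ is not in $T$. If $p^{h_p}\mid d_i$, then the $p$-part of $d_iU$ lies in $T$, so $w_j\notin T+d_iU$. Thus
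\begin{equation}\label{eq:visible}
\sum_is(i)\ge\abs{\sigma'}Z(T).
\end{equation}

Apply Lemma~\ref{lem:balanced}(3) in the fixed group $\Omega/(T+d_iU)$. Without conditioning, $z_i$ avoids any given coset with probability at least $(1-\theta)\epsilon s(i)$. By Lemma~\ref{lem:degrees}, applied to the complement of $\sigma$ and to the whole row, conditioning multiplies the law of $(a_{ij})_{j\in\sigma}$ by a density $1+O(n^{-c})$. After decreasing $c$, we find that the conditional probability of any coset is at most
\[
\rho_i=\exp\big(-(1-n^{-c})(1-\theta)\epsilon s(i)\big)\ge e^{-1/4}.
\]
Lemmas~\ref{lem:gauss} and \ref{lem:row} now give $\abs{\phi_i(w)}\le\beta_T(d_i)\rho_i\,(1+O(\EE(w)))$.

Put $\vartheta=(1-n^{-c})\theta(1-\theta)$ and $\gamma_s=\vartheta(n_2-1)$. By \eqref{eq:visible}, $\prod_i\rho_i\le e^{-\vartheta Z(T)}$. If $Z(T)<n_2-1$, then Lemma~\ref{lem:weight} makes up the shortfall, because $\vartheta\le\frac14<\frac12\log2$. In all cases $W(T)\prod_i\rho_i\le D^re^{-\gamma_s}$. By \eqref{eq:weight},
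\begin{equation}\label{eq:saving}
\abs{\Omega}^{-(n_2+1)/2}\prod_i\abs{\phi_i(w)}\le\abs{T}^{-n_2}D^r\exp\big(-\gamma_s+O(n\EE(w))\big).
\end{equation}

\emph{Step 2: summing over $\sigma$.}
There are at most $\binom{n_2}{s}\abs{\Omega}^s$ ways to choose $\sigma$ and the entries on it. Put $\Xi_s=\binom{n_2}{s}\abs{\Omega}^se^{-\gamma_s}$ and $s_0=n/\log^3n$.

If $1\le s\le s_0$, then $\theta=\epsilon s=O(1/\log^2n)$. Hence $\gamma_s=s(\log n+\omega-o(1))$, and $\Xi_s\le(O(e^{-\omega}))^s$.

If $s_0<s\le s_1$, then $\theta\ge\min(\epsilon s,1/4)$, so $\gamma_s\ge c\min(s\log n,n)$. In this range
\[
\log\Big(\binom{n_2}{s}\abs{\Omega}^s\Big)=O(s\log\log n)=o(\min(s\log n,n)).
\]
Therefore
\begin{equation}\label{eq:Xi}
\Xi_0=1,\qquad\sum_{1\le s\le s_0}\Xi_s=o(1),\qquad\sum_{s_0<s\le s_1}\Xi_s\le\exp(-cn/\log^2n).
\end{equation}

\emph{Step 3: $\EE(w)$ is usually very small.}
Fix $\sigma$ with $s\le s_0$. Choose the $w_j$ for $j\notin\sigma$ independently and uniformly from $T$, and evaluate \eqref{eq:E} with this $\sigma$ and $Y=Y(T)$. Fix $i$, $t$ and $v\notin Y$. The map $x\mapsto Q(x)-B(x,v)$ is a nonzero homomorphism on $T$, so $t+Q(w_j-v)$ is uniform on a coset of a nontrivial finite subgroup of $\T$. Choose a prime $p$ dividing the order of that subgroup, and let $\psi_{ij}$ be the function that Lemma~\ref{lem:balanced}(1) attaches to $a_{ij}$ and $p$.

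The variables $\psi_{ij}(t+Q(w_j-v))$ for $j\notin\sigma$ are independent, lie in $[0,2]$, and have mean $1$. By Hoeffding's inequality, their sum is at least $n_2-s-n/\log n$, except with probability at most $\exp(-n/(2\log^2n))$. When this holds, the product in \eqref{eq:E} is at most
\[
\exp\big(-\epsilon(1-\epsilon)(n_2-s-n/\log n)\big)=\exp(-\epsilon n_2+O(1))\le e^{-\omega/2}/n.
\]
There are $O(n)$ triples $(i,t,v)$. So $\EE(w)\le e^{-\omega/2}/n$, except with probability at most $\exp(-cn/\log^2n)$. A uniform $w\in T^{n_2}$ has $X(w)=T$ with probability tending to $1$, so the case $s=0$ proves the first claim.

\emph{Step 4: conclusion.}
By \eqref{eq:saving} and \eqref{eq:Xi}, the vectors with $1\le s\le s_0$ and $\EE(w)\le e^{-\omega/2}/n$ contribute $o(D^r)$. Every remaining non-regular vector has either $s>s_0$, or $s\le s_0$ and $\EE(w)>e^{-\omega/2}/n$. For these, Lemma~\ref{lem:row} still gives $n\EE(w)=o(n/\log^2n)$. By \eqref{eq:saving}, \eqref{eq:Xi} and Step~3, their total contribution has absolute value at most
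\[
D^r\exp\big(-cn/\log^2n+o(n/\log^2n)\big)=o(D^r).\qedhere
\]
\end{proof}

\subsection{Main term}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
By Proposition~\ref{prop:type1}, only the cosets of isotropic subgroups $T$ matter. For regular $w$, Lemma~\ref{lem:row} gives $\phi_i(w)=g_{d_i}(0)+O(e^{-\omega/2}/n)$. Since $\abs{g_{d_i}(0)}\le\beta_T(d_i)$ and $\beta_T$ is bounded below,
\[
\prod_i\phi_i(w)=\prod_ig_{d_i}(0)+o\Big(\prod_i\beta_T(d_i)\Big).
\]
By Proposition~\ref{prop:type2} and Lemma~\ref{lem:weight}, the $\abs{\Omega}/\abs{T}$ cosets of $T$ together contribute
\[
\Big(\frac{\abs{T}}{\abs{U}}\Big)^{(n_2-1)/2}\prod_ig_{d_i}(0)+o(D^r)
\]
to \eqref{eq:decomp}. The first term is bounded by $W(T)$, so it is $o(D^r)$ unless $T$ is special.

In case (1) of Proposition~\ref{prop:special}, the first term equals
\[
\kappa^{-r(n_2-1)}\prod_i\gcd(d_i,\kappa)^r=D^r.
\]
In case (2) it vanishes. Indeed $Z_{2,k_2}>Z_{2,k_2+1}$, so some $d_i$ has $2$-adic valuation exactly $k_2$. The lattices in case (1) number $\NN(\tau)$ if $\kappa$ is odd and $\Nev(\tau)$ if $\kappa$ is even.
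\end{proof}

\section{From moments to probabilities}

We prove Proposition~\ref{prop:inversion} by comparison with a Haar model. Isolating one value of the rank by a product that vanishes at the other values is a device from \cite{HB,Wood}.

Let $C_h$ be Haar-random among the symmetric $h\times h$ matrices over $R$ in case (1). In case (2), let it be Haar-random among those with diagonal entries in $2R$, and let $h\to\infty$ subject to $h\equiv\dim A[2]\pmod2$. In case (2) the reduction of $C_h$ modulo $2$ is alternating, so $\dim K(C_h)[2]\equiv\dim A[2]\pmod2$.

\begin{lemma}\label{lem:haar}
As $h\to\infty$, $\E[\Psi_\tau(K(C_h))]$ tends to $\Nev(\tau)$ in case (1) and to $\NN(\tau)$ in case (2).
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:identity} with $\kappa=1$, and recall that $B(z,z)=2Q(z)$. The expectation of $\ee(Q_{C_h}(z))$ is $0$ or $1$. It is $1$ exactly when the $z_i$ generate an isotropic subgroup $T$, on which $Q$ must also vanish in case (1). A given $T$ is generated by $(1+o(1))\abs{T}^h$ tuples. Moreover $\abs{T}\le\abs{\Omega}^{1/2}$, with equality exactly when $T=M/\Lambda^\#$ with $M=M^\#$.
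\end{proof}

Let $I_A(H)$ be the number of form-preserving homomorphisms $A\to H$, and put $x_p(H)=\abs{H[p]}/\abs{A[p]}$. The pairing on $A$ is perfect, so each such map is injective and splits $H$ as $A\oplus A^\perp$. Thus, if $I_A(H)\ne0$, then $x_p(H)=\abs{A^\perp[p]}$. It follows that $H\cong A$ exactly when $I_A(H)\ne0$ and all $x_p(H)=1$. In that case $I_A(H)=\abs{\Aut(A)}$.

\begin{lemma}\label{lem:embed}
Fix $p\in\PP$, and write $H=K(C_h)_p$ and $a=\dim A[p]$. Let $\bar C$ be a uniform symmetric matrix of size $h-a$ over $\F_p$, and put $\iota_p=1$. In case (2) with $p=2$, take instead a uniform alternating matrix $\bar C$, and put $\iota_2=2^a$. Then for every function $f\ge0$,
\[
\E[I_{A_p}(H)f(x_p(H))]=(1+o(1))\frac{\iota_p}{\abs{A_p}}\E[f(\abs{\ker\bar C})].
\]
\end{lemma}

\begin{proof}
Write $A_p=\bigoplus_{l\le a}(\Z/m_l\Z)g_l$ with $m_l>1$. There are $(1+o(1))\abs{A_p}^h$ injections $A_p\to(\Q_p/\Z_p)^h$. The law of the $p$-component $C$ of $C_h$ is invariant under change of basis. So it suffices to consider the injection $g_l\mapsto e_l/m_l$, where $e_l$ is the $l$th standard basis vector. This injection lands in $H$ and preserves the form exactly when
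\[
m_l\mid C_{lj}\quad(l\le a<j),\qquad C_{ll'}\equiv m_lm_{l'}\pair{g_l,g_{l'}}\pmod{m_lm_{l'}}\quad(l\le l'\le a).
\]
The right side of the congruence is divisible by both $m_l$ and $m_{l'}$. These conditions have probability $\iota_p\abs{A_p}^{-(h-a)}\abs{A_p}^{-(a+1)}$. When they hold, the first $a$ rows and columns of $C$ vanish modulo $p$. Hence $x_p(H)$ is the size of the kernel of the remaining block modulo $p$, and this block is independent of the conditions.
\end{proof}

We need two facts about $\bar C$. First, by \cite{MacWilliams}, the proportion of invertible matrices among the symmetric $m\times m$ matrices over $\F_p$ is $\prod_{j=1}^{\ceil{m/2}}(1-p^{1-2j})$. The same formula holds for alternating matrices when $m$ is even. The components of $C_h$ at different primes are independent, so Lemma~\ref{lem:embed} gives
\begin{equation}\label{eq:haarlaw}
\PPP[K(C_h)\cong A]\longrightarrow\prod_{p\in\PP}\iota_p\,\mu_p(A_p).
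\end{equation}

Second, a given $j$-dimensional subspace lies in $\ker\bar C$ with probability $p^{-j(h-a)+\binom j2}$ in the symmetric case, and $p^{-j(h-a)+\binom{j+1}2}$ in the alternating case. Sort the linear maps $\F_p^\lambda\to\ker\bar C$ by their kernels and apply the $q$-binomial theorem. This gives, respectively,
\begin{equation}\label{eq:kermoments}
\E[\abs{\ker\bar C}^\lambda]\le\prod_{j=0}^{\lambda-1}(1+p^j),\qquad
\E[\abs{\ker\bar C}^\lambda]\le\prod_{j=1}^{\lambda}(1+p^j).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:inversion}]
Put $b_p=p$, except that $b_2=4$ in case (2). For $H=H_n$ and for $H=K(C_h)$, the condition $I_A(H)\ne0$ implies $x_p(H)\in\{1,b_p,b_p^2,\dots\}$. This is where the parity hypothesis is used. For $\lambda\ge1$ define
\[
F_\lambda=I_A\prod_p\prod_{j=1}^\lambda(1-b_p^{-j}x_p),\qquad
G_\lambda=I_A\Big(\prod_p\big(1+b_p^{-\binom{\lambda+1}2}x_p^\lambda\big)-1\Big).
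\]
Write $A=\bigoplus_l(\Z/m_l\Z)g_l$. Then $I_A(H)$ counts the tuples in $\prod_lH[m_l]$ with the same pairings as the $g_l$. By Fourier inversion over the $t_{ll'}$ modulo $\abs{A}$, it is a finite linear combination of functions $\Psi_\tau$. Each $x_p$ is a multiple of such a function. Hence $F_\lambda$ and $G_\lambda$ are finite linear combinations of the $\Psi_\tau$. By Lemma~\ref{lem:haar}, each has the same limiting expectation for $H_n$ as for $K(C_h)$.

The product $\prod_{j\le\lambda}(1-b^{-j}x)$ vanishes at $x=b,\dots,b^\lambda$. At higher powers of $b$ its absolute value is at most $b^{-\binom{\lambda+1}2}x^\lambda$. At $x=1$ it lies between $1/4$ and $1$. So there is a constant $\zeta_\lambda\ge4^{-\abs{\PP}}$ such that, for both models,
\[
\big|F_\lambda(H)-\zeta_\lambda\abs{\Aut(A)}\mathbf 1_{H\cong A}\big|\le G_\lambda(H).
\]
Lemma~\ref{lem:embed} and \eqref{eq:kermoments} show that $\lim_h\E[G_\lambda(K(C_h))]=O(2^{-\lambda})$, with a constant independent of $\lambda$. Therefore every limit point of $\PPP[H_n\cong A]$ is within $O(2^{-\lambda})$ of the limit in \eqref{eq:haarlaw}. Let $\lambda\to\infty$.
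\end{proof}

\section{Forced ranks and parity of the $2$-rank}\label{sec:parity}

The parity statement in Proposition~\ref{prop:forced} is equivalent to \cite[Proposition~7.2]{Singhal}. We include a short proof.

\begin{proof}[Proof of Proposition~\ref{prop:forced}]
Consider the vectors with entries in $p^{-j}\Z/\Z$ that are supported on the $Z_{p,j}$ vertices of $V_1$ with degree divisible by $p^j$. They are annihilated by the rows of $L_0$ indexed by $V_1$. The other rows impose $n_2-1$ linear equations over $\Z/p^j\Z$. If $\Delta_{p,j}>0$, then Smith normal form shows that the solutions contain a copy of $(\Z/p^j\Z)^{\Delta_{p,j}}$. This is a subgroup of $K$, so by duality $\rk_{p,j}(S)\ge\Delta_{p,j}$.

Now work over $\F_2$, and let $\chi$ be the indicator vector of $V_1$. Then $L\chi$ is the diagonal of $L$, so $x^TLx=x^TL\chi$ for all $x$. Decompose the form $L$ as an orthogonal sum of its radical, nondegenerate alternating planes, and lines spanned by vectors $y$ with $y^TLy=1$. The preceding identity shows that $\chi$ has component $0$ in each plane and component $y$ in each line. Hence
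\[
\rank L\equiv\chi^TL\chi=\sum_id_i\equiv n_1-Z_{2,1}\pmod2.
\]
The rows and columns of $L$ sum to zero, so $L_0$ has the same rank as $L$. Therefore $\rk_{2,1}(S)=n_1+n_2-1-\rank L\equiv\Delta_{2,1}\pmod2$.
\end{proof}

\section{Moments and ranks do not determine the distribution}\label{sec:counter}

The next result explains why we computed the moments separately for each parity. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
There is a probability measure on finite abelian $2$-groups, different from $\nu_{2,0}$, with the same surjective moments and the same distribution of ranks as $\nu_{2,0}$.
\end{proposition}

\begin{proof}
For $r\ge1$ put $G_r=(\Z/2\Z)^r$ and $G_r'=\Z/4\Z\oplus(\Z/2\Z)^{r-1}$. Set
\[
\lambda_r=(-1)^{r-1}2^{-\binom r2}\prod_{j=1}^{r-1}(1-2^{-j})^{-1}.
\]
Let $\xi$ be the signed measure with mass $\lambda_r$ at $G_r'$ and mass $-\lambda_r$ at $G_r$. It has total mass zero on each rank. For any finite abelian $2$-group $G$, Euler's identity gives
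\begin{align*}
\int\abs{\Hom(H,G)}\,d\xi(H)&=(\abs{G[4]}-\abs{G[2]})\sum_{r\ge1}\lambda_r\abs{G[2]}^{r-1}\\
&=(\abs{G[4]}-\abs{G[2]})\prod_{j\ge1}(1-2^{-j}\abs{G[2]})=0.
\end{align*}
By induction on $\abs{G}$, all surjective moments of $\xi$ vanish as well.

The formula for $\Psym$ in \cite[Section~1.2]{FKSW} gives $\Psym(G)\ge c_p\,p^{-\sum_iie_i}$ for $G=\bigoplus_i\Z/p^{e_i}\Z$ with $e_1\ge e_2\ge\cdots$. So $\nu_{2,0}(G_r)$ and $\nu_{2,0}(G_r')$ are both at least $\frac14c_2\,2^{-\binom r2}$, while $\abs{\lambda_r}\le4\cdot2^{-\binom r2}$. Thus $\nu_{2,0}+\frac{c_2}{16}\xi$ is a probability measure with the required properties.
\end{proof}

\section{Lemmas}

\subsection{Balanced variables}

Part (2) of the next lemma is Wood's estimate \cite[Lemma~4.2]{Wood}. Parts (1) and (3) provide the sharp constants needed at the connectivity threshold.

\begin{lemma}\label{lem:balanced}
Let $0<\epsilon<1/2$, and let $a,a_1,\dots,a_s$ be independent $\epsilon$-balanced elements of $R$.
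\begin{enumerate}
\item For each $p\in\PP$ there is a function $\psi:\T\to[0,2]$ such that
\[
\abs{\E[\ee(ta)]}\le\exp(-\epsilon(1-\epsilon)\psi(t))\qquad(t\in\T),
\]
and $\psi$ has mean $1$ on every coset of every finite subgroup of order divisible by $p$.
\item If $t\in\T[m]$ is nonzero, then $\abs{\E[\ee(ta)]}\le\exp(-\epsilon/m^2)$.
\item If $\epsilon s\le1/2$ and $y_1,\dots,y_s$ are nonzero elements of a finite $R$-module, then $\sum_ja_jy_j$ takes each value with probability at most $1-\epsilon s(1-\epsilon s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in\PP$. The probability vectors on $\F_p$ with all entries at most $1-\epsilon$ form a polytope. A vertex has at most one entry strictly between $0$ and $1-\epsilon$, so it has exactly two nonzero entries, $1-\epsilon$ and $\epsilon$. Write the law of $a$ modulo $p$ as a mixture of vertices, and lift each residue using the conditional law of $a$. This shows that $a$ has the law of $a'+\xi a''$, where $a''\not\equiv0\pmod p$ and $\xi$ is a Bernoulli variable of mean $\epsilon$ independent of $(a',a'')$.

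Put $\psi(t)=\E[1-\cos(2\pi ta'')]$. The bound in (1) follows from
\[
\abs{1-\epsilon+\epsilon\ee(x)}\le1-\epsilon(1-\epsilon)(1-\cos2\pi x).
\]
The character $t\mapsto\ee(ta'')$ is nontrivial on each finite subgroup of order divisible by $p$, which gives the assertion about the mean. For (2), choose $p$ dividing the order of $t$. Then $ta''\ne0$, so $\psi(t)\ge1-\cos(2\pi/m)\ge8/m^2$.

For (3), decompose each $a_j$ using a prime that divides the order of $y_j$, and condition on all the pairs $(a_j',a_j'')$. The sum becomes $x_0+\sum_j\xi_jy_j'$, with every $y_j'\ne0$. It differs from $x_0$ whenever exactly one $\xi_j$ equals $1$. That event has probability $\epsilon s(1-\epsilon)^{s-1}\ge\epsilon s(1-\epsilon s)$. Any value other than $x_0$ has probability at most $\epsilon s\le1/2$, which also satisfies the bound.
\end{proof}

\subsection{Residues of the degrees}

\begin{lemma}\label{lem:degrees}
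Fix a $\PP$-integer $m$. If $I$ is a set of at least $n_2/2$ column indices, then uniformly in $i$, $I$ and $x$,
\[
\PPP\Big[\sum_{j\in I}a_{ij}\equiv x\pmod m\Big]=\frac{1+O(n^{-c})}{m},
\]
where the constants depend on $m$. Moreover, $\bd$ is good with probability tending to $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balanced}(2), each nontrivial Fourier coefficient of the sum modulo $m$ has absolute value at most $\exp(-\epsilon n_2/(2m^2))\le n^{-c}$. This proves the first claim.

For $1\le j\le J$, it follows that $Z_{p,j}$ is a sum of $n$ independent indicators with means $p^{-j}+o(1)$. Its variance has order $n$, so the Berry--Esseen theorem gives $\PPP[\abs{\Delta_{p,j}}<n^{1/4}]=O(n^{-1/4})$. Finally, $Z_{p,J}/n\to p^{-J}<\alpha_0$ in probability, so $\Delta_{p,J}<0$ with probability tending to $1$.
\end{proof}

\end{document}
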